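\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ma}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Measuring definable sets in o-minimal fields\\ to leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an arbitrary o-minimal field we construct a finitely additive measure on all definable sets which records volume up to an infinitesimal relative error. It is positive on sets with interior, is multiplicative, satisfies the change of variables formula, and determines the measure of Ma\v{r}\'ikov\'a and Shiota. After a choice of logarithms in a saturated extension, the measures of all bounded sets are leading terms of field elements if and only if the field is gap-free, a condition on asymptotic integration in one variable. It follows that a question of Hrushovski, Peterzil and Pillay has a positive answer in gap-free fields, such as the Lipshitz--Robinson field, and for semialgebraic sets in every o-minimal field.
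\end{abstract}

\section{Introduction}

Throughout, $R$ is an o-minimal expansion of a real closed field, or an o-minimal field for short. Call two definable subsets of $R^n$ \emph{isomorphic} if, after sets of dimension $<n$ have been removed, one is carried onto the other by a definable $C^1$-diffeomorphism with Jacobian determinant $\pm1$. Hrushovski, Peterzil and Pillay \cite{nip} asked whether every bounded definable $X\subseteq R^n$ with non-empty interior gets a finite non-zero value under some finitely additive, isomorphism-invariant map from the bounded definable subsets of $R^n$ to the real interval $[0,\infty]$. If it does, we call $X$ \emph{amenable}.

Let $V$ be the ring of finite elements of $R$ and $\ma$ its ideal of infinitesimals. By work of Berarducci and Otero \cite{bo} and Ma\v{r}\'ikov\'a \cite{real}, a set $X\subseteq V^n$ is amenable if its standard part has interior. Amenability also follows by transfer when $R$ is pseudo-real, that is, satisfies every sentence true in all expansions of the real field to its language; see \cite{ms}. Kaiser \cite{k1,k2} lifts the full Lebesgue theory from the reals for semialgebraic and globally subanalytic sets and maps, over certain fields whose value group has finite rank. Transfer is not available in general: the o-minimal field of Lipshitz and Robinson \cite{lr} is not pseudo-real \cite{uk}.

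For arbitrary $R$, Ma\v{r}\'ikov\'a and Shiota \cite[Theorem 5.9]{ms} construct an additive, multiplicative and invariant measure with values in a semiring $\widetilde V$, positive on sets with interior. It has two limitations. It is defined only on subsets of $V^n$; a coarser version on all bounded sets needs a hypothesis on the value group \cite[Theorem 6.6]{ms}. And it identifies an infinitesimal volume $\epsilon$ with everything that lies between $\epsilon^{1+q}$ and $\epsilon^{1-q}$ for all rational $q>0$. In particular it does not distinguish $\epsilon$ from $2\epsilon$, and so it does not yield amenability.

In this paper we remove both limitations. For every $R$ we define a measure $\mu$ on \emph{all} definable sets, bounded or not, with values in the Dedekind completion $\widehat R$ of $R^{\geq0}/(1+\ma)$. It has the four properties just listed, it gives each box its volume modulo $1+\ma$, and the measure of \cite{ms} is its image under an explicit map (Theorem \ref{main}). It comes from an integral for non-negative definable functions, which satisfies the change of variables formula and, for $\omega$-saturated $R$, a form of Fubini's theorem. The value $\mu X$ is the supremum of the total volumes of finitely many boxes that can be mapped disjointly into $X$ by definable injections with Jacobian at least $1$ in absolute value.

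If $\mu X$ is invertible in $\widehat R$, then $X$ is amenable. Invertibility fails already for the region under a hyperbola, since $R$ may have no room for logarithms (Example \ref{hyperbola}). We therefore pass to an elementary extension, choose logarithms there in a way that is compatible with all definable maps, and allow logarithmic boxes in the construction. We then determine exactly when all bounded sets with interior have invertible measure (Theorem \ref{invertible}). This happens if and only if $R$ is \emph{gap-free}: uniformly in parameters, each positive continuous definable function on a closed interval is piecewise of the form $cg'/g$, with $g$ definable, up to a finite factor. All non-archimedean o-minimal fields whose value group has finite rank are gap-free, and so are several other classes (Theorem \ref{examples}). Thus the question of \cite{nip} has a positive answer for the Lipshitz--Robinson field. Moreover, only the set, and not the isomorphisms, has to be definable in a gap-free structure. So in every o-minimal field, every bounded semialgebraic set with interior is amenable (Corollary \ref{hpp}).

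We do not settle the question for sets that are definable in no gap-free reduct, and a non-invertible value of our measure does not by itself show that a set is not amenable. The picture to have in mind for a gap is $1/(x\log x\log\log x\cdots)$. Failure of asymptotic integration is related to transexponential growth in \cite{misp}, and an o-minimal structure with such growth is constructed in \cite{ckp}.

Several ideas come from elsewhere. For the unit cube, the measure $\nu$ of Section 4 is that of \cite{bo}, and its behaviour under definable maps is known from \cite{real,fv}. Lemma \ref{count} is Vitushkin's counting argument; see \cite{yc}. Integration in logarithmic coordinates over non-standard fields appears in \cite{dhl}. Lemma \ref{ros} adapts Rosenlicht's theorem on asymptotic integration in Hardy fields \cite{ros} to germs at a cut. Fields of such germs are studied in \cite{freni}, and the word ``gap'' is borrowed from \cite{adh}. Theorem \ref{prep} is a coarse analogue of the theorem of Comte, Lion and Rolin \cite{clr} on subanalytic volumes.

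\section{Notation and conventions}

Definability is with parameters, and $\Def^n(R)$ is the set of definable subsets of $R^n$. A reduct is always an expansion of the ordered field. We write $v$ for the valuation with valuation ring $V$, $\Gamma$ for its value group, and $\pi\colon V\to\mathbb R$ for the standard part map. We put $\pi x=\infty$ for $x>V$, and $0\cdot\infty=0$. The letter $C$ always denotes a positive integer. We write $f\asymp g$ if $|f|\leq C|g|$ and $|g|\leq C|f|$ for some $C$, which in the case of functions must not depend on the argument. We put $g^\dagger=g'/g$, and $J\phi$ is the Jacobian determinant of $\phi$.

In $R^n$, \emph{almost everywhere} (a.e.) means outside a definable set of dimension $<n$. A \emph{weight} is a definable function $R^n\to R^{\geq0}$. Functions given on a subset are extended by zero, and $1_X$ is the characteristic function of $X$. We write $(f\otimes g)(x,y)=f(x)g(y)$ and $F_x(y)=F(x,y)$.

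We use freely the basic theory in \cite{book}: $C^k$-cell decomposition, definable choice, uniform finiteness, and the mean value and inverse function theorems. In particular, a definable $C^1$-map with nowhere vanishing Jacobian has finite fibers of bounded size, so its domain splits into finitely many definable sets on which it is injective.

\section{The set of values $\widehat R$}

\begin{definition}
A \emph{cut} is a non-empty downward closed subset $A$ of $R^{\geq0}$ such that for each $a\in A$ there is a rational $q>1$ with $qa\in A$. We let $\widehat R$ be the set of cuts, ordered by inclusion, with
\[A+B=\{a+b: a\in A,\ b\in B\},\qquad AB=\{ab: a\in A,\ b\in B\}.\]
For $a\in R^{\geq0}$ put $\widehat a=\{ax: x\geq0,\ \pi x<1\}$. A real number $r\geq0$ is identified with the cut $\{0\}\cup\{x\geq0:\pi x<r\}$. For $a\in R^{>0}$ put
\[(A:a)=\sup\{\pi(x/a): x\in A\}\in[0,\infty].\]
\end{definition}

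\begin{lemma}\label{cuts}
\begin{enumerate}
\item[(a)] $\widehat R$ is a linearly ordered commutative semiring. Non-empty subsets have suprema, and both operations commute with them. The maps from $R^{\geq0}$ and $\mathbb R^{\geq0}$ to $\widehat R$ are homomorphisms, and $\widehat a=\widehat b$ iff $a\in b(1+\ma)$.
\item[(b)] The map $A\mapsto(A:a)$ is additive and commutes with suprema. We have $a\in A$ iff $(A:a)>1$, so these maps together determine $A$.
\item[(c)] The following are equivalent: $A$ is invertible; $A\neq2A$; $0<(A:a)<\infty$ for some $a$; $A=r\widehat a$ for some real $r>0$ and $a\in R^{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suprema are unions. Distributivity follows from $ab+a'c\leq\max(a,a')(b+c)$. The rest of (a) and (b) is immediate from the definitions.

If $A$ is invertible, then $A\neq2A$ since $1\neq2$. If $A\neq2A$, there is $a\in A$ with $2a\notin A$, and then $1<(A:a)\leq2$. If $r=(A:a)$ is finite and positive, then $A=\{x\geq0:\pi(x/a)<r\}=r\widehat a$. This is invertible by (a).
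\end{proof}

By (c), if $A\asymp B$ and $B$ is invertible, then so is $A$. If $R$ is $\omega$-saturated, then $\pi$ is onto, and the invertible cuts form the group $R^{>0}/(1+\ma)$ of positive leading terms.

\section{Measuring definable subsets of products of gauges}

In this section we define a real-valued measure on certain boxes, some of whose sides are measured logarithmically, and we study how it behaves under definable maps.

A \emph{gauge} is an interval of the form $[0,1]$ or $[1,N]$ with $N\in R^{\geq2}$. Let $L$ be a partial function from $R^{\geq2}$ to $R^{>0}$, not necessarily definable. One should think of $L(N)$ as $\log N$. The \emph{$L$-gauges} are $[0,1]$ and the intervals $[1,N]$ for which $L(N)$ is defined. They carry the densities
\[\gamma_{[0,1]}(t)=1,\qquad \gamma_{[1,N]}(t)=\frac1{L(N)\,t}.\]
For a product $P=G_1\times\dots\times G_n$ of $L$-gauges put $\gamma_P=\gamma_{G_1}\otimes\dots\otimes\gamma_{G_n}$. For a map $\phi$ from a subset of $P$ to another product $P'$ of $n$ $L$-gauges, put
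\[\Delta\phi=|J\phi|\cdot(\gamma_{P'}\circ\phi)/\gamma_P .\]

\begin{definition}
We call $L$ a \emph{scale} on $R$ if no definable $C^1$-map $\phi\colon G\to G'$ between $L$-gauges has $\Delta\phi>1$ everywhere. A scale is \emph{total} if its domain is $R^{\geq2}$.
\end{definition}

The empty function is a scale, by the mean value theorem.

\begin{lemma}\label{scale}
$R$ has an elementary extension $K$ with a total scale $L$. The pair $(K,L)$ can be taken as saturated as we wish.
\end{lemma}

\begin{proof}
Being a total scale is expressed by a set of first-order sentences. So, by a union of chains, it suffices to extend a given scale $L$ on $R$ to a scale with domain $R^{\geq2}$ on some elementary extension.

Put $\ell([0,1])=1$, and $\ell([1,N])=L(N)$ when this is defined. Let $\Delta_0$ be defined like $\Delta$, but with the densities $1$ and $1/t$. For arbitrary gauges $G,G'$ let $S(G,G')$ be the set of $c>0$ such that $\Delta_0\phi\geq c$ for some definable $C^1$-map $\phi\colon G\to G'$. To say that $L$ is a scale is to say that
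\[c\,\ell(G)\leq\ell(G')\quad\text{for all $L$-gauges $G,G'$ and all }c\in S(G,G').\]
Each $S(G,G')$ is non-empty, and $S(G,G')S(G',G'')\subseteq S(G,G'')$. Also $S(G,G)\subseteq(0,1]$. Indeed, suppose that $\phi\colon[1,N]\to[1,N]$ has $\Delta_0\phi>1$. Composing with $t\mapsto N/t$ if necessary, we may assume that $\phi$ increases. Then $\phi(t)/t$ is strictly increasing, although $\phi(1)\geq1\geq\phi(N)/N$. The case of $[0,1]$ is similar. It follows that each $S(G,G')$ is bounded.

Given $G,G'$ and a family of maps definable without parameters, consider the $c\in S(G,G')$ witnessed by members of the family. If there are any, draw an arrow $G\to G'$ and label it by their supremum. This supremum is the same in all elementary extensions. By compactness it suffices to solve, in $R^{>0}$, any finite set of inequalities $cz_G\leq z_{G'}$ given by arrows $G\to G'$ with label $c$, subject to $z_G=\ell(G)$ for the $L$-gauges.

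After adding arrows, we may assume that each vertex of this finite graph receives an arrow from $[0,1]$. The product of the labels is at most $1$ along a cycle, and at most $\ell(G')/\ell(G)$ along a path between $L$-gauges $G$ and $G'$. Let $z_{G'}$ be the maximum, over all paths from an $L$-gauge $G$ to $G'$ (including empty paths), of $\ell(G)$ times the product of the labels. The maximum exists because cycles can be omitted, and it gives a solution.
\end{proof}

Fix a scale $L$ until the end of Section 5, and let $P$ be a product of $n$ $L$-gauges. Let $k$ range over the powers of $2$. Subdivide $[0,1]$ at the points $i/k$, and $[1,N]$ at the points $N^{i/k}$. This divides $P$ into $k^n$ closed boxes, the \emph{$k$-boxes}. A set is \emph{mixed} for $D\subseteq P$ if it meets both $D$ and $P\setminus D$.

\begin{lemma}\label{count}
If $D$ ranges over a definable family of subsets of $P$, then at most $Ck^{n-1}$ of the $k$-boxes are mixed for $D$, where $C$ depends only on the family.
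\end{lemma}

\begin{proof}
For $n=1$ a mixed $k$-box contains a boundary point of $D$. Let $n>1$. By induction, applied to the sections by the $n(k+1)$ grid hyperplanes, only $O(k^{n-1})$ boxes have a mixed facet. If a mixed box has no mixed facet, then its whole boundary lies in one of $D$ and $P\setminus D$. Its interior then contains a definably connected component of the other set, and the number of such components is bounded.
\end{proof}

For definable $D\subseteq P$ we set
\[\nu(D)=\lim_{k\to\infty}k^{-n}\,\#\{k\text{-boxes contained in }D\}.\]
The sequence is increasing. By Lemma \ref{count}, counting the boxes that meet $D$ gives the same limit. Hence $\nu$ is finitely additive. It vanishes on sets of dimension $<n$, and $\nu(D\times E)=\nu(D)\nu(E)$. Suppose that $P=P'\times P''$, where $P'$ has $m$ factors, and choose a point $x_Q$ in each $k$-box $Q$ of $P'$. Then the fibers of $D$ satisfy
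\begin{equation}\label{riemann}
\nu(D)=\lim_{k\to\infty}k^{-m}\sum_Q\nu(D_{x_Q}),
\end{equation}
because the expression under the limit lies between the two normalized counts.

\begin{lemma}\label{area}
Let $P,P'$ be products of $n$ $L$-gauges, let $D\subseteq P$, and let $\phi\colon D\to P'$ be a definable injection. If $\Delta\phi\geq q$ a.e., where $q\in\Q^{>0}$, then $\nu(\phi D)\geq q\,\nu(D)$.
\end{lemma}

\begin{proof}
Let first $n=1$. We may assume that $D$ is a closed interval on which $\phi$ is $C^1$ and $\Delta\phi\geq q$. Take rationals $0<\alpha<\nu(D)$ and $\beta>\nu(\phi D)$. In the gauge $[1,N]$ we have $\nu[x,y]=\sup\{r\in\Q:N^r\leq y/x\}$. So there is a map $P\to D$ with $\Delta=\alpha$, of the form $t\mapsto xt^\alpha$ or $t\mapsto x+\alpha t$. Likewise there is a map $\phi D\to P'$ with $\Delta=1/\beta$. The composite $P\to P'$ has $\Delta\geq q\alpha/\beta$. As $L$ is a scale, $q\alpha\leq\beta$, which proves this case.

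Let $n>1$. We may assume that $D$ is open, that $\phi$ is $C^1$, and that $\Delta\phi\geq q$ everywhere. Let $\gamma_j$ and $\gamma'_i$ be the densities of the factors of $P$ and $P'$, and put
\[a_{ij}=\frac{\gamma_i'\circ\phi_i}{\gamma_j}\,\frac{\partial\phi_i}{\partial x_j},\qquad\text{so that }\Delta\phi=|\det(a_{ij})|.\]
Let $M$ be a positive integer. A line in the $j$-th direction meets $\{|a_{ij}|>M\}$ in a number of intervals which is bounded independently of the line and of $M$. Each has measure at most $1/M$, by the case $n=1$. Fix a rational $\epsilon>0$. By (\ref{riemann}), for large $M$ we have $|a_{ij}|\leq M$ for all $i,j$ outside a set of measure $<\epsilon$. Outside that set, $|a_{1j}|\geq q/(n!M^{n-1})$ for some $j$.

Hence, up to measure $\epsilon$, $D$ is a finite disjoint union of open definable sets $E$ with the following property. For some $j$ and some rational $s>0$ we have $s\leq|a_{1j}|\leq(1+\epsilon)s$ on $E$, and the map $\psi$ which replaces the coordinate $x_j$ by $\phi_1(x)$ is injective on $E$. By (\ref{riemann}) and the case $n=1$, we have $\nu(\psi E)\geq s\,\nu(E)$. The map $\phi\circ\psi^{-1}$ preserves the new coordinate, and on each slice where that coordinate is fixed it has $\Delta\geq q/((1+\epsilon)s)$. By (\ref{riemann}) and induction, $\nu(\phi E)\geq q\,\nu(E)/(1+\epsilon)$. Now sum over the sets $E$ and let $\epsilon\to0$.
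\end{proof}

\section{Measuring definable subsets of $R^n$ and Fubini's theorem}

\begin{definition}
Let $f$ be a weight on $R^n$. A \emph{chart} of $f$ is a triple $(D,\phi,c)$, where $D$ is a definable subset of a product $P$ of $n$ $L$-gauges, $\phi\colon D\to R^n$ is a definable injection, $c\in R^{>0}$, and
\[(f\circ\phi)\,|J\phi|\geq c\,\gamma_P\quad\text{a.e. on }D.\]
Its \emph{mass} is $\nu(D)\,\widehat c\in\widehat R$. We let $\mu f=\mu_Lf$ be the supremum of the total masses of the finite families of charts of $f$ with a.e.\ disjoint images. For definable $X$ we put $\mu X=\mu(1_X)$.
\end{definition}

\begin{lemma}\label{basic}
Let $f,g$ be weights on $R^n$.
\begin{enumerate}
\item[(a)] $\mu f=0$ iff $f=0$ a.e. If $f\leq g$ a.e., then $\mu f\leq\mu g$. For $a\in R^{\geq0}$ we have $\mu(af)=\widehat a\,\mu f$.
\item[(b)] If $\psi\colon X\to Y$ is a definable bijection between subsets of $R^n$, then $\mu(1_Yg)=\mu\big(1_X(g\circ\psi)|J\psi|\big)$.
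\item[(c)] $\mu(f+g)=\mu f+\mu g$.
\item[(d)] $(\mu(1_D\gamma_P):1)=\nu(D)$ for definable $D\subseteq P$. In particular $\mu\gamma_P=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f=0$ a.e., then the domain of any chart has dimension $<n$. Otherwise $f$ has a positive lower bound on some box, which gives an affine chart of positive mass. The rest is clear.

(b) Compose charts with $\psi$ and $\psi^{-1}$. These maps are $C^1$ a.e.\ and preserve dimension.

(c) Restricting charts shows that $\mu f=\mu(1_Xf)+\mu(1_{R^n\setminus X}f)$ for definable $X$. Put $h=f+g$, and partition $\{h>0\}$ into the sets $\{ih\leq kf<(i+1)h\}$ for $0\leq i\leq k$. Applying (a) on each of them gives
\[(1-1/k)\,\mu h\leq\mu f+\mu g\leq(1+1/k)\,\mu h .\]
Let $k\to\infty$ and use Lemma \ref{cuts}(b).

(d) The identity is a chart of mass $\nu(D)$. Any chart $(D',\phi,c)$ maps almost all of $D'$ into $D$ and has $\Delta\phi\geq c$ a.e. By Lemma \ref{area},
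\[(\nu(D')\widehat c:1)=\nu(D')\,\pi c\leq\nu(D\cap\phi D').\]
Summing over a family with disjoint images gives the reverse inequality.
\end{proof}

Let $F$ be a weight on $R^{m+n}$. A \emph{minorant} of $F$ is a weight $h$ on $R^m$ such that $\widehat{h(x)}\leq\mu F_x$ for all $x\in R^m$.

\begin{lemma}\label{slice}
$\mu F\leq\sup\{\mu h: h\text{ is a minorant of }F\}$.
\end{lemma}

\begin{proof}
Take a finite family of charts of $F$, whose images we may assume to be disjoint, and a positive rational $q<1$. We shall find a minorant $h$ such that $\mu h$ is at least $q$ times the total mass.

Let $(D,\phi,c)$ be one of the charts, with $D\subseteq P$ and $\phi=(\phi_1,\phi_2)\colon D\to R^m\times R^n$. For an $m$-element set $S$ of coordinates, with complement $T$, write the points of $P=P_S\times P_T$ as $(s,t)$ and put
\[u_S=|\det(\partial\phi_1/\partial s)|/\gamma_{P_S}.\]
After subdividing $D$ and discarding a set of lower dimension, we may assume:
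\begin{itemize}
\item $D$ is open, $\phi$ is $C^2$, and the chart inequality holds everywhere;
\item for a fixed $S$, the function $u=u_S$ is everywhere the largest of the $u_{S'}$, and is therefore positive;
\item $\Theta(s,t)=(\phi_1(s,t),t)$ is injective, hence a diffeomorphism onto an open set;
\item no derivative $\partial(u\circ\Theta^{-1})/\partial t_j$ changes sign.
\end{itemize}
For large $k$, the $k$-boxes contained in $D$ carry all but an arbitrarily small fraction of the mass. Take $k'$ much larger than $k$, and cut each of these boxes into slabs $B\times I$, where $B$ is a $k$-box of $P_S$ and $I$ is a $k'$-box of $P_T$.

Fix a slab. Let $B'$ be obtained from $B$ by removing $n+1$ intervals of the $k'$-grid from both ends of each side. Let $a$ be a vertex of $I$ towards which $u\circ\Theta^{-1}$ weakly increases in each variable $t_j$. Let $b\in B'$ and $x=\phi_1(b,a)$.

\medskip\noindent\emph{Claim.} The set $\{(s,t)\in B\times I:\phi_1(s,t)=x\}$ is the graph $s=\xi(t)$ of a $C^1$-map $\xi\colon I\to\inte B$.

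\medskip\noindent\emph{Proof of Claim.} The set is closed and bounded, and it projects injectively onto a closed set $I_0\subseteq I$ containing $a$. It is the graph over $I_0$ of the map $\xi$ given by $\Theta^{-1}(x,t)=(\xi(t),t)$. If $t\in I_0$ and $\xi(t)\in\inte B$, then $I_0$ is a neighbourhood of $t$ in $I$. By Cramer's rule and the maximality of $u$, each $\xi_i$, viewed as a function of a single variable $t_j$, has $\Delta\xi_i\leq1$. Apply Lemma \ref{area} to the inverses of its strictly monotone pieces. It shows that along a segment in $I_0$ parallel to an axis, $\xi_i$ sweeps out an interval of measure at most $1/k'$.

Every point of $I$ is joined to $a$ by a path in $I$ made of $n$ segments parallel to the axes. The longest initial part of this path that lies in $I_0$ is closed, and on it $\xi$ stays in $\inte B$, by the choice of $B'$. So this part is the whole path. This proves the claim.

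\medskip
By the choice of $a$ we have $u(\xi(t),t)\leq u(b,a)$ on $I$. The map $\chi(t)=\phi_2(\xi(t),t)$ is injective, and $|J\chi|=|J\phi|/|\det(\partial\phi_1/\partial s)|$. Hence
\[(F_x\circ\chi)\,|J\chi|\geq\frac{c}{u(b,a)}\,\gamma_{P_T}.\]
Define a weight $h_{B\times I}$ on $R^m$ by
\[h_{B\times I}(\phi_1(b,a))=\frac{c\,\nu(I)}{u(b,a)}\quad(b\in B'),\]
and zero elsewhere; note that $\nu(I)$ is rational. Then $\chi$ gives a chart of $F_x$ whose mass is the cut of $h_{B\times I}(x)$. On the other hand, $b\mapsto\phi_1(b,a)$ gives a chart of $h_{B\times I}$ of mass $\nu(B'\times I)\,\widehat c$.

Let $h$ be the sum of these weights over all slabs of all the charts. For $t\in\inte I$ the point $(\xi(t),t)$ is interior to its slab. So for each $x$, the charts of $F_x$ coming from different slabs have a.e.\ disjoint images, and $h$ is a minorant. Since $\nu(B')/\nu(B)\to1$ as $k'\to\infty$, Lemma \ref{basic}(c) shows that $h$ is as required for suitable $k$ and $k'$.
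\end{proof}

\begin{lemma}\label{product}
$\mu(f\otimes g)=\mu f\cdot\mu g$ for all weights $f$ on $R^m$ and $g$ on $R^n$.
\end{lemma}

\begin{proof}
Products of charts are charts, which gives $\geq$. For the converse we may assume that $\mu f\neq0$ and that $\mu g$ is not the largest cut $R^{\geq0}$. Let $h$ be a minorant of $f\otimes g$. Then $h$ vanishes where $f$ does, and every value $s$ of $h/f$ on $\{f>0\}$ satisfies $\widehat s\leq\mu g$. So the definable set of these values has a supremum $s_0\in R$, and $\widehat{s_0}\leq\mu g$. Thus $\mu h\leq\widehat{s_0}\,\mu f\leq\mu f\cdot\mu g$. Now apply Lemma \ref{slice}.
\end{proof}

Together with Lemma \ref{basic}(b), this shows that
\begin{equation}\label{subgraph}
\mu f=\mu\{(x,y):0\leq y\leq f(x)\}.
\end{equation}

\begin{theorem}[Fubini]\label{fubini}
Suppose that $R$ is $\omega$-saturated and $L$ is the empty scale. Then for every weight $F$ on $R^{m+n}$,
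\[\mu F=\sup\{\mu h: h\text{ is a minorant of }F\}.\]
\end{theorem}

\begin{proof}
One inequality is Lemma \ref{slice}. Let $h$ be a minorant and $q<1$ a positive rational. For each $x$ we have $qh(x)\in\mu F_x$. Replace the domains of suitable charts by the $k$-boxes they contain, and rescale. This gives finitely many charts $([0,1]^n,\phi_i,c_i)$ of $F_x$, with a.e.\ disjoint images, such that $\sum c_i\geq qh(x)$.

By saturation, finitely many formulas suffice to define these data for all $x$. By definable choice we may take the $\phi_i$ definable uniformly in $x$, and the $c_i$ to be weights on $R^m$, with $c_i(x)=0$ when the $i$-th chart is absent. Apply Lemma \ref{basic} to the maps $(x,t)\mapsto(x,\phi_{i,x}(t))$. With Lemma \ref{product} we obtain
\[\mu F\geq\sum\mu(c_i\otimes1_{[0,1]^n})=\sum\mu c_i\geq q\,\mu h.\qedhere\]
\end{proof}

We now compare $\mu$ with the measure $\widetilde\mu$ of \cite{ms}, where $R$ is taken to be $\omega$-saturated. Its set of values $\widetilde V$ is a complete linear order, and there is a weakly increasing map $a\mapsto\widetilde a$ from $V^{\geq0}$ onto a dense subset of it. For $a\in\ma$ we have $\widetilde{a/2}=\widetilde a$, and for $a\notin\ma$ the element $\widetilde a$ is identified with $\pi a$. The following is contained in the proof of Theorem 4.8 and in Lemmas 5.2 and 5.3 of \cite{ms}.

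\begin{fact}\label{msfact}
Let $X\subseteq[0,1]^n$ be definable with non-empty interior. If $\pi X$ has interior, then $\widetilde\mu X$ is the Lebesgue measure of $\pi X$. Otherwise, for $a\in V^{>0}$:
\begin{enumerate}
\item[(i)] if $\widetilde a<\widetilde\mu X$, then a subset of $X$ is isomorphic to a box whose volume $b$ satisfies $\widetilde a<\widetilde b$;
\item[(ii)] if $\widetilde\mu X<\widetilde a$, then $X$ is a.e.\ a finite union of sets, each isomorphic to a subset of a finite union of boxes, and the sum $b$ of the volumes of all these boxes satisfies $\widetilde b<\widetilde a$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{main}
Let $R$ be any o-minimal field, and let $L$ be a scale on $R$, for instance the empty one. The maps $\mu\colon\Def^n(R)\to\widehat R$, $n\geq1$, have the following properties.
\begin{enumerate}
\item[(a)] $\mu(X\mathbin{\dot\cup}Y)=\mu X+\mu Y$, and $\mu X>0$ iff $X$ has non-empty interior.
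\item[(b)] A box of volume $b$ has measure $\widehat b$.
\item[(c)] $\mu(X\times Y)=\mu X\cdot\mu Y$.
\item[(d)] If $\phi\colon X\to Y$ is a definable bijection with $|J\phi|=c$ a.e., then $\mu Y=\widehat c\,\mu X$. In particular, isomorphic sets have the same measure.
\item[(e)] If $R$ is $\omega$-saturated and $X\subseteq V^n$, then $\widetilde\mu X=\sup\{\widetilde a:a\in\mu X\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a)--(d) follow from Lemmas \ref{basic} and \ref{product}. In (e), a translation and a rational homothety reduce us to $X\subseteq[0,1]^n$, and we may assume that $X$ has interior. The map $A\mapsto\sup\{\widetilde a:a\in A\}$ is weakly increasing and sends $\widehat b$ to $\widetilde b$. By Lemma \ref{count}, $\nu(X)$ is the Lebesgue measure of $\pi X$. So if $\pi X$ has interior, (e) follows from Lemma \ref{basic}(d). Otherwise, let $\alpha$ be the right-hand side of (e). By Fact \ref{msfact} and (a), (b), (d), the inequality $\widetilde a<\widetilde\mu X$ implies $\widetilde a<\alpha$, and $\widetilde\mu X<\widetilde a$ implies $\alpha<\widetilde a$. By density, $\alpha=\widetilde\mu X$.
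\end{proof}

\begin{example}\label{hyperbola}
Suppose that $\Gamma$ is archimedean and non-trivial, let $N>V$, and let $X=\{(x,y):1\leq x\leq N,\ 0\leq xy\leq1\}$. For each $k$, the set $X$ contains $k$ non-overlapping boxes of area $1/2$, and it is covered by $k$ boxes of area at most $N^{1/k}$. Hence $\mu X=V^{\geq0}$, which is not invertible. Only (a) and (b) were used. So invertible values cannot in general be had without extending $R$.
\end{example}

\section{Gap-free fields}

In this section we show that in a gap-free field every bounded set with interior is comparable to a finite sum of logarithmic boxes. The comparison does not involve a scale.

\begin{definition}
Let $w\colon[a,b]\to R^{>0}$ be definable and continuous. A closed subinterval $I$ is \emph{good} for $w$ if $w\asymp cg^\dagger$ on $I$, for some $c\in R$ and some definable $C^1$-function $g\colon I\to R^{>0}$. A \emph{gap} of $w$ is a $1$-type over $R$ which contains $[a,b]$ and contains no good interval. We call $R$ \emph{gap-free} if, in every elementary extension of $R$, no such function has a gap.
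\end{definition}

By compactness, $w$ has no gap iff $[a,b]$ is a finite union of good intervals. If $w\asymp h'$ on $I$ for a definable $C^1$-function $h$, then $I$ is good: take $g=h+c$ with $c$ large. In particular, every point of $[a,b]$ has a good neighbourhood. So a gap is an \emph{irrational} type: it divides $R$ into two non-empty parts, the lower without a maximum and the upper without a minimum.

Let $p$ be an irrational type, and let $H_p$ be the ordered differential field of germs at $p$ of definable functions. An inequality between germs holds in $H_p$ iff it holds on some closed interval $I\in p$. Call $g\in H_p^\times$ \emph{flat} if $g\asymp c$ for some $c\in R$, and \emph{integrable} if $g\asymp h'$ for some $h\in H_p$. We have
\begin{equation}\label{flat}
\text{if $f$ is flat and $|g^\dagger|\leq C|f^\dagger|$, then $g$ is flat,}
\end{equation}
since $\max|g|/\min|g|\leq(\max|f|/\min|f|)^C$ on a small enough interval in $p$.

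\begin{lemma}\label{ros}
Let $w,g\in H_p^\times$, where $w$ is not integrable and $g$ is not flat. Put $\sigma=w/g^\dagger$. Then $\theta=\sigma'/w=\sigma^\dagger/g^\dagger$ is infinitesimal. Consequently $h=g\sigma$ satisfies $h'=(1+\theta)gw$ and $h^\dagger=(1+\theta)g^\dagger$, and $gw$ is integrable.
\end{lemma}

\begin{proof}
Since $w$ is not integrable, $\theta\not\asymp1$. Suppose that $\theta$ is infinite, and put $\eta=1/\theta$. Then $(\sigma\eta)'=w+\sigma\eta'$. This is not $\asymp w$, so $|\sigma\eta'|\geq|w|/2$, that is, $|g^\dagger|\leq2|\eta'|$. Take a closed interval in $p$ on which this holds, $\eta$ is monotone and $|\eta|\leq1/8$. There the mean value theorem gives $\max|g|-\min|g|\leq\frac12\max|g|$. So $g$ is flat, a contradiction.
\end{proof}

If $p$ is a gap of $w$, then $w$ is not integrable in $H_p$, and
\begin{equation}\label{atgap}
\text{for non-constant $g\in H_p$, $\ w/g^\dagger$ is not flat and $g^\dagger$ is integrable.}
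\end{equation}
The first assertion in (\ref{atgap}) is the definition of a gap. The second follows from Lemma \ref{ros}, applied to $w$ and $g^\dagger/w$.

\begin{theorem}\label{examples}
Each of the following conditions implies that $R$ is gap-free.
\begin{enumerate}
\item[(a)] $R$ is non-archimedean, and the ordered set of archimedean classes of $\Gamma$ contains no copy of $\Q$. This holds if $\Gamma\neq0$ has finite rank.
\item[(b)] For some $\omega$-saturated elementary extension of $R$, the structure on $\mathbb R$ generated by the standard parts of the definable sets is polynomially bounded.
\item[(c)] In every elementary extension $R'$ of $R$, each definable function of one variable piecewise satisfies a non-trivial algebraic differential equation over $R'$. This holds if $R$ is a pure real closed field.
\item[(d)] $R$ is elementarily equivalent to $\mathbb R_{\mathrm{an},\exp}$.
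\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $w$ has a gap $p$ over an elementary extension $R'$. In $H_p$ let $g_0$ be the germ of the identity, and put $g_{i+1}=w/g_i^\dagger$. By (\ref{atgap}) and Lemma \ref{ros}, for $i\geq1$ the germ $g_i$ is not flat and $g_{i+1}^\dagger/g_i^\dagger$ is infinitesimal.

\medskip\noindent\emph{Conditions (a) and (b).} By (\ref{atgap}), $g_1^\dagger\asymp h'$ on some closed interval $I\in p$, with $h$ definable. Use $|g_1|/\min_I|g_1|$ as a coordinate on $I$. This gives an infinite $N$ and a definable function $\ell$ on $[1,N]$ with
\[\ell(1)=0,\qquad C^{-1}\leq t\,\ell'(t)\leq C.\]
The set of $N$ for which the formula defining $\ell$ gives such a function on $[1,N]$, for some choice of parameters, is definable without parameters. It contains all integers $\geq2$. By o-minimality, every non-archimedean model of the theory of $R$ therefore has such a function with $N$ infinite.

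In the situation of (b), the standard part of its graph is the graph of an increasing function on $[1,\infty)$ lying between $C^{-1}\log$ and $C\log$. Its inverse is not polynomially bounded.

In the situation of (a), take $\ell$ definable in $R$. Then $M=\ell(N)$ is infinite, and so is $t_q=\ell^{-1}(M^q)$ for each rational $q\in(0,1)$. Comparing derivatives gives $\ell(t)\leq C^2m\,\ell(t^{1/m})$ for positive integers $m$. So $t_r\leq t_q^m$ implies $M^r\leq C^2mM^q$, and hence $r\leq q$. Thus the archimedean classes of the values $v(t_q)$ form a copy of $\Q$.

\medskip\noindent\emph{Conditions (c) and (d).} The values $v(g_1),v(g_2),\dots$ are $\Q$-linearly independent modulo the value group of $R'$. Indeed, if $f=\prod_{j\geq i}g_j^{n_j}$ is a finite product with $i\geq1$ and $n_i\neq0$, then $f^\dagger\asymp g_i^\dagger$, so $f$ is not flat by (\ref{flat}). All the $g_i$ lie in the differential field generated over $R'$ by $g_0$ and $w$. This field therefore has infinite transcendence degree over $R'$, contrary to (c).

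For (d) we use two known results. Definable functions are piecewise given by terms in the language of $\mathbb R_{\mathrm{an}}$ with $\exp$ and $\log$ \cite{dmm}. And if a model of the theory of $\mathbb R_{\mathrm{an}}$ is the definable closure of $r$ elements over an elementary submodel, then the quotient of the two value groups has $\Q$-dimension at most $r$ \cite[Section 5]{tconv}. Let $E\subseteq H_p$ be the definable closure over $R'$, in the language of $\mathbb R_{\mathrm{an}}$, of $g_0$ and the subterms of a term giving $w$. By the chain rule and induction on terms, $E$ is closed under differentiation. So it contains all the $g_i$, contrary to the bound on the dimension.
\end{proof}

For weights $f,g$ on $R^n$, write $f\preceq g$ if there are a definable map $\phi\colon R^n\to R^n$ and an integer $C$ such that
\[f\leq C\,(g\circ\phi)\,|J\phi|\quad\text{a.e.}\]
Write $f\approx g$ if $f\preceq g\preceq f$. For $N\geq1$ let $\Lambda_N$ be the weight $1/t$ on $[1,N]$. A weight $f$ is \emph{logarithmic} if $f\approx g$, where $g$ is a finite sum of weights
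\[c\,\Lambda_{N_1}\otimes\dots\otimes\Lambda_{N_n}\qquad(c>0,\ N_j\geq2).\]

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] The relation $\preceq$ is a preorder compatible with finite sums and with $\otimes$. If $f\preceq g$, then $\mu_Lf\leq C\mu_Lg$ for every scale $L$, where $C$ is uniform when the witness varies in a definable family with a fixed constant.
\item[(b)] Let $h$ be definable, monotone and $C^1$ on $I=[a,b]$. Then $|h'|1_I\approx|h(b)-h(a)|\Lambda_2$. If $h>0$, then $|h^\dagger|1_I\approx\Lambda_{\max h/\min h}$. Also $\Lambda_{MN}\approx\Lambda_M+\Lambda_N$, and $\Lambda_N\approx(N-1)\Lambda_2$ for $N\leq2$.
\item[(c)] Let $R$ be $\omega$-saturated, and let $F,G$ be weights on $R^{m+n}$. If $F_x\preceq G_x$ for all $x\in R^m$, then $F\preceq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A witness $\phi$ has $J\phi\neq0$ a.e.\ on $\{f>0\}$. So almost all of this set splits into boundedly many pieces on which $\phi$ is injective. This gives transitivity and, by Lemma \ref{basic}, the last assertion. For a sum $f_1+f_2$, use the witness for $f_1$ where $f_1\geq f_2$, and the witness for $f_2$ elsewhere. For $\otimes$, use the product map.

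(b) Use $h$ and affine maps as changes of variable.

(c) By saturation, finitely many formulas and one constant suffice for all $x$. Definable choice then gives a witness of the form $(x,y)\mapsto(x,\phi_x(y))$.
\end{proof}

By (b), $w1_I$ is logarithmic whenever $I$ is good for $w$. Also, suppose that $N\colon I\to R^{\geq2}$ is monotone and $C^1$, with its minimum at the endpoint $e$ of $I$. Writing $[e,y]$ for the interval between $e$ and $y$, we have
\begin{equation}\label{split}
\Lambda_{N(y)}\approx\Lambda_{N(e)}+|N^\dagger|\,1_{[e,y]}\qquad(y\in I).
\end{equation}
The next lemma evaluates $\int f\prod_j\log N_j$ up to a finite factor.

\begin{lemma}\label{onevar}
Let $R$ be gap-free and $\omega$-saturated. Let $f>0$ and $N_1,\dots,N_l\geq2$ be continuous definable functions on $[a,b]$. Then the weight $W$ on $R^{1+l}$ given by
\[W_y=f(y)\,\Lambda_{N_1(y)}\otimes\dots\otimes\Lambda_{N_l(y)}\qquad(y\in[a,b])\]
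is logarithmic.
\end{lemma}

\begin{proof}
We use induction on the number of non-constant $N_j$, and we apply Lemma \ref{rules}(c) without comment. By compactness, it suffices to find in each type $p$ on $[a,b]$ a closed interval $I$ over which $W$ is logarithmic. Near any point of $[a,b]$, the functions $f$ and $N_j$ vary by a factor of at most $2$, and so they can be replaced by constants. Thus we may assume that $p$ is irrational. We shrink $I\in p$ so that all functions which occur are $C^1$ and monotone, and so that the relations between germs stated below hold on $I$. By induction, we may assume that each non-constant $N_j$ has a non-constant germ at $p$.

\medskip\noindent\textbf{Case 1.} All $N_j$ are constant. Since $R$ is gap-free, we can take $I$ good for $f$.

\medskip\noindent\textbf{Case 2.} For some non-constant $N_j$, the germ $N_j^\dagger$ is integrable, say $N_j^\dagger\asymp h'$. By (\ref{split}),
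\[\Lambda_{N_j(y)}\approx\Lambda_{N_j(e)}+(1+|h(y)-h(e)|)\,\Lambda_2 .\]
So over $I$, the weight $W$ is equivalent to a sum of two weights to which the inductive hypothesis applies.

\medskip\noindent\textbf{Case 3.} Some $N_j$, say $N_1$, is non-constant, and no non-zero $N_j^\dagger$ is integrable. Put $w=|N_1^\dagger|$ and $I=[y_0,y_1]$. Then $w1_I$ is logarithmic. By Lemma \ref{ros}, each non-zero $N_j^\dagger/w$ is flat. Expanding by (\ref{split}), we see that it suffices to treat the weights $Z$ given by
\[Z_y=f(y)\,(w1_{[y_0,y]})^{\otimes r}\otimes(w1_{[y,y_1]})^{\otimes s}\qquad(y\in I),\]
where $r+s\leq l$.

Suppose first that $f\asymp cw$ with $c\in R^{>0}$. Every point of $I^{r+s+1}$ is moved into the support of $Z$ by a permutation of the coordinates. Hence $Z\approx c\,(w1_I)^{\otimes(r+s+1)}$, which is logarithmic.

Suppose now that $g=f/w$ is not flat, and put $\epsilon=1/(l+1)$. After taking absolute values, Lemma \ref{ros} gives positive $h$ and $\sigma$ such that
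\[f\asymp h',\qquad w\asymp\sigma h^\dagger,\qquad|\sigma^\dagger|\leq\epsilon|h^\dagger|.\]
By (\ref{flat}), $h$ is not flat. Use $h/\max_Ih$ as the coordinate in each of the $r+s+1$ variables, transforming $f$ and $w$ as densities; this may interchange $r$ and $s$. Now $I=[\eta,1]$ with $\eta$ infinitesimal, $f\asymp c$ for a constant $c>0$, and $w(y)\asymp\sigma(y)/y$. With $\kappa=\sigma(1)$ we have
\[\kappa y^{\epsilon}\leq\sigma(y)\leq\kappa y^{-\epsilon}.\]
We claim that
\[Z\approx c\,\kappa^s\,(w1_I)^{\otimes r}\otimes\Lambda_2^{\otimes(s+1)} .\]
For the upper bound, use $w1_{[\eta,y]}\leq w1_I$ and
\[w1_{[y,1]}\preceq\kappa\,t^{-1-\epsilon}1_{[y,1]}\preceq\kappa y^{-\epsilon}\Lambda_2,\]
and note that $y^{-s\epsilon}1_I\preceq\Lambda_2$ because $s\epsilon<1$. For the lower bound, restrict to $y\in[\frac14,\frac12]$. For such $y$ we have $\kappa\Lambda_2\preceq w1_{[y,1]}$. We also have $w1_I\preceq w1_{[\eta,y]}$, since $w1_{[1/4,1]}\approx\kappa\Lambda_2\approx w1_{[1/8,1/4]}$. This proves the claim, and so $Z$ is logarithmic.
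\end{proof}

\begin{theorem}\label{prep}
If $R$ is gap-free and $X\subseteq R^n$ is a bounded definable set with non-empty interior, then $1_X$ is logarithmic.
\end{theorem}

\begin{proof}
The conclusion descends from elementary extensions, so we may assume that $R$ is $\omega$-saturated. After an affine change of variables, $X\subseteq[0,1]^n$. If $X$ contains a box of volume $\delta$, then $1_X\approx\max(1_X,\delta1_{[0,1]^n})$. So it suffices to show that every definable $F\colon[0,1]^n\to[\delta,1]$ is logarithmic.

We use induction on $n$, the case $n=0$ being trivial. Each $F_y$ with $y\in[0,1]$ is logarithmic. By saturation, definable choice and the monotonicity theorem, there is a finite set $Y\subseteq[0,1]$, containing $0$ and $1$, such that on each interval of $[0,1]\setminus Y$,
\[F_y\approx\sum_if_i(y)\,\Lambda_{N_{i,1}(y)}\otimes\dots\otimes\Lambda_{N_{i,n-1}(y)}\]
with continuous definable $f_i>0$ and $N_{i,j}\geq2$. Let $U$ be a definable open neighbourhood of $Y$ of total length at most $\delta/2$. Write $F=F'+F''$, where $F'$ is the part over $U$. By Lemmas \ref{rules}(c) and \ref{onevar}, $F''$ is logarithmic. Since $[0,1]\setminus U$ contains an interval of non-infinitesimal length,
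\[F'\preceq\delta1_{[0,1]^n}\preceq F''.\]
Hence $F\approx F''$.
\end{proof}

\section{Invertibility of $\mu$ and real-valued measures}

Let $R$ be any o-minimal field, and let $\lambda$ be an infinite cardinal at least as large as its language. By Lemma \ref{scale}, we can fix an elementary extension $K$ with a total scale $L$ such that $(K,L)$ is $\lambda^+$-saturated. In this section $\mu=\mu_L$ is computed in $K$. By Lemma \ref{basic}(d), $\mu\Lambda_N=\widehat{L(N)}$ for all $N\geq2$.

\begin{lemma}\label{converse}
If $R$ is not gap-free, then there is a continuous definable $w\colon[x,y]\to K^{>0}$, with $x<y$, such that $\mu w$ is not invertible.
\end{lemma}

\begin{proof}
Whether the domain of a function is a finite union of good intervals depends only on the type of its parameters. So there is a continuous definable $w\colon[a,b]\to K^{>0}$ for which it is not. Let $K_0\prec K$ have cardinality at most $\lambda$, contain the parameters of $w$, and be closed under $L$. Then $w$ has a gap $p$ over $K_0$. Let $U$ be the set of realizations of $p$ in $K$. For $t,t'\in[a,b]$, write $t\sim t'$ if the interval between them is a finite union of good intervals in $K$. Put $F(t,t')=\mu(w1_{[t,t']})$.

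If $t\in U$ and $t\sim t'$, then $t'\in U$. Otherwise $t\sim d$ for some $d\in K_0$. The formula witnessing this would hold of some element of $K_0$ on the other side of $p$ from $d$, and $p$ would not be a gap.

Let $\Psi$ be the set of $K_0$-definable functions $\psi$ with $t<\psi t$ and $t\sim\psi t$ for one, equivalently every, $t\in U$. Each $\psi\in\Psi$ maps $p$ to $p$ and satisfies $\psi^2t>\psi t$, so it is an increasing bijection of $U$. If $t\in U$, $t<t'$ and $t\sim t'$, then $t'\leq\psi t$ for some $\psi\in\Psi$. Indeed, let $\psi t$ be the supremum of the $t''$ such that the formula witnessing $t\sim t'$ also witnesses $t\sim t''$, and recall that every point has a good neighbourhood.

\medskip\noindent\emph{Claim.} For $\psi\in\Psi$ there is $C$ such that $F(t,\psi t)\leq CF(\psi^it,\psi^{i+1}t)$ for all $t\in U$ and $i\in\mathbb Z$.

\medskip\noindent\emph{Proof of Claim.} By Lemma \ref{rules}(b) and definable choice,
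\[w1_{[t,\psi t]}\approx\sum_jc_j(t)\Lambda_{N_j(t)}\]
with $K_0$-definable $c_j>0$ and $N_j\geq2$. By (\ref{atgap}) and (\ref{split}), $\Lambda_{N_j(t)}\approx\Lambda_{\beta_j}+h_j(t)\Lambda_2$, where $\beta_j\in K_0^{\geq2}$ and $h_j\geq0$ is $K_0$-definable. The same formulas and constants witness these equivalences for all $t\in U$. As $K_0$ is closed under $L$, there is a positive $K_0$-definable $g$ with
\[F(t,\psi t)\asymp\widehat{g(t)}\quad\text{uniformly for }t\in U.\]
Put $u=g$ if $g$ is decreasing on $U$, and $u=g\circ\psi^{-1}$ otherwise. In both cases $d(t)=|u(\psi t)-u(t)|$ is at most $g(t)$. By Lemma \ref{basic}, $\mu(|u'|1_{[t,\psi t]})=\widehat{d(t)}$. Hence the germ of $u'/w$ at $p$ is not infinite. Since $w$ is not integrable, this germ is infinitesimal, and therefore so is $d(t)/g(t)$. It follows that $g(\psi t)/g(t)\in1+\ma$ for all $t\in U$. Hence $g(\psi^it)/g(t)\in1+\ma$ for all $i\in\mathbb Z$, which proves the claim.

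\medskip
By saturation, choose $x<y$ in $U$ with $y>\psi x$ for all $\psi\in\Psi$. Then $x\not\sim y$. Suppose that $F(x,y)$ is invertible. By Lemma \ref{cuts}, $w1_{[x,y]}$ has a chart $(D,\phi,c)$, on a gauge $G$, with $\nu(D)>0$ and $\widehat c\asymp F(x,y)$. For an integer $M$, the part of $D$ where $(w\circ\phi)|\phi'|\geq Mc\gamma_G$ is the domain of a chart with constant $Mc$, so it has measure $O(1/M)$. Hence $D$ contains a closed interval of positive measure on which $\phi$ is $C^1$, takes values in $[x,y]$, and satisfies $(w\circ\phi)|\phi'|\asymp c\gamma_G$. Its image $[t,t']$ is good, and $F(t,t')\asymp F(x,y)$.

Choose $\psi\in\Psi$ with $t'\leq\psi t$. By the claim, there is $C$ with $F(x,y)\leq CF(\psi^it,\psi^{i+1}t)$ for all $i\in\mathbb Z$. Since $t\not\sim x$ or $t\not\sim y$, infinitely many of the intervals $[\psi^it,\psi^{i+1}t]$ lie in $[x,y]$. So $mF(x,y)\leq CF(x,y)$ for every positive integer $m$. This contradicts invertibility.
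\end{proof}

\begin{theorem}\label{invertible}
If $X\subseteq K^n$ is bounded, has non-empty interior, and is definable in a gap-free reduct of $K$, then $\mu X$ is invertible. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is gap-free.
\item[(b)] For every $n$, the measure of every bounded definable subset of $K^n$ lies in the semifield $K^{\geq0}/(1+\ma)$.
\item[(c)] The same holds for $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{prep} in the reduct. By Lemmas \ref{rules}(a) and \ref{product},
\[\mu X\asymp\sum_i\widehat{c_i}\,\prod_j\widehat{L(N_{ij})}\]
for some $c_i>0$ and $N_{ij}\geq2$. The sum is non-empty since $\mu X>0$, so $\mu X$ is invertible. This proves the first assertion and (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) follows from Lemma \ref{converse} and (\ref{subgraph}).
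\end{proof}

\begin{corollary}\label{hpp}
Let $R$ be any o-minimal field, and let $X\subseteq R^n$ be a bounded set with non-empty interior which is definable in a gap-free reduct of $R$. Then there is a finitely additive map $\rho\colon\Def^n(R)\to[0,\infty]$, invariant under all isomorphisms definable in $R$, with $\rho X=1$.

In particular this holds for every bounded semialgebraic $X$ with interior. It holds for every bounded definable $X$ with interior if $R$ satisfies one of the conditions of Theorem \ref{examples}, as the Lipshitz--Robinson field does.
\end{corollary}

\begin{proof}
For definable $Y\subseteq R^n$ let $Y_K$ be its extension to $K$, and put
\[\rho Y=\big(\mu(Y_K)\,\mu(X_K)^{-1}:1\big).\]
This is defined by Theorem \ref{invertible}. It is additive and invariant by Theorem \ref{main} and Lemma \ref{cuts}(b). The pure field is gap-free by Theorem \ref{examples}(c). The Lipshitz--Robinson field has value group $\Q$, so it is gap-free by Theorem \ref{examples}(a).
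\end{proof}

\end{document}
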